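\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\R}{\mathcal{R}}
\newcommand{\head}[1]{\vspace{1cm}{\em #1}\par\nopagebreak\medskip}

\begin{document}

\begin{center}
{\LARGE\bf On odd fuzzy spheres as exact vacua of matrix actions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .5in

\begin{abstract}
We find three relations, independent of the matrix size, whose Hermitian solutions are precisely the direct sums of odd fuzzy spheres $S^{2k-1}$ and zero blocks, for any $k\geq 2$. They give a non-negative potential of degree eight in the coordinates alone, with no other vacua and with all physical fluctuations massive. We show that eight is the lowest degree for which a single trace potential can have such vacua, the corresponding number for even spheres being six. A variant gives fuzzy 5-spheres with exactly the radius of the giant graviton in the pp wave.
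\end{abstract}

\newpage

The fuzzy $S^2$ is much more than a solution of the pp wave Matrix model \cite{bmn}. The potential of that model is a sum of squares, one set of couplings serves for spheres of every size, and the zeros are the collections of concentric fuzzy spheres and nothing else. For the odd fuzzy spheres of Guralnik and Ramgoolam \cite{gr,ram1}, which include a natural candidate for the transverse 5-brane, the known actions do much less. Those of \cite{ram2} use extra tensor fields and vanish for arbitrary values of the coordinates. Nastase \cite{nas} reduced the variables to two vectors $X_i,Y_i$ and wrote actions for them, but the $Y$ terms have the wrong sign, the couplings depend on the size of the sphere, and constraints must be imposed by hand. Papageorgakis and Ramgoolam \cite{pr} showed that the $X_i$ alone solve the Yang--Mills matrix equation with a mass term. The mass squared is negative and size dependent, so that potential is unbounded below. The tiny graviton model \cite{tiny,st} has a positive potential with fuzzy 3-sphere vacua, at the price of a fixed background matrix.

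We will show that odd spheres can be put on the same footing as $S^2$. Consider real, $SO(D)$ invariant potentials $V=\Tr p(X_1,\dots,X_D)$ for $N\times N$ Hermitian matrices, where the polynomial $p$ does not depend on $N$. We call $V$ {\em exact} for $S^{D-1}$ if
\begin{itemize}
\item $V\geq0$ for all $N$;
\item every fuzzy $S^{D-1}$, scaled to some nonzero radius, is a zero of $V$;
\item every zero of $V$ is a direct sum of such rescaled spheres and zero blocks.
\end{itemize}
Our result is that {\em exact potentials exist in every dimension, and their lowest degree is $4$ for $S^2$, $6$ for $S^{2k}$ and $8$ for $S^{2k-1}$, where $k\geq2$.} The first case is well known and the second follows easily from known algebra. The main work is the odd case, where we must first find relations that characterize the coordinates. At the end we return to the 5-brane.

Repeated indices are summed, and
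\be
Q=X_iX_i,\qquad \Phi(M)=X_jMX_j,\qquad \|M\|^2=\Tr M^\dagger M ,
\ee
with a sum over free indices inside $\|\cdot\|^2$. The facts we use about representations and invariants of orthogonal groups can be found in \cite{gw}. We also use Whitehead's lemma \cite{jac}: a first order deformation of a finite dimensional representation of a semisimple Lie algebra is a commutator. For a unitary deformation the generator can be taken anti-Hermitian, so it is a $U(N)$ gauge transformation.

\head{Fuzzy $S^2$}

The model to imitate is the potential of \cite{myers,bmn},
\be
V=\big\|[X_i,X_j]-2i\epsilon_{ijl}X_l\big\|^2 ,
\ee
whose zeros are the representations of $su(2)$. A non-negative invariant potential of lower degree has the form $a_0N+a_1\Tr Q$ with $a_0,a_1\geq0$, and cannot be exact.

\head{Fuzzy $S^{2k}$}

Let $D=2k+1\geq5$. The coordinates \cite{clt,ram1} are $X_i=\sum_{r=1}^n\rho_r(\Gamma_i)$, where $\rho_r$ acts on the $r$-th factor of a tensor power of the spinor representation. They are restricted to the irreducible subspace $W_n$ of highest weight $(\frac n2,\dots,\frac n2)$. They obey
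\be
[[X_i,X_j],X_l]=4(\delta_{jl}X_i-\delta_{il}X_j),\qquad [Q,X_i]=0 .
\label{even}
\ee
The first equation is the parafermion relation \cite{kli}. It says that $J_{ij}=\frac12[X_i,X_j]$ and $J_{i,D+1}=iX_i$ represent $so(D+1)$, a structure used in \cite{hr}. In this normalization the Casimir of $so(m)$ on the representation of highest weight $\lambda$ is
\be
C_m=\tfrac18J_{ab}J_{ba}=\sum_r\lambda_r(\lambda_r+m-2r),
\label{cas}
\ee
and $Q=4(C_{D+1}-C_D)$.

Take an irreducible solution of (\ref{even}), with $so(D+1)$ weight $\mu$. Its $so(D)$ components are all the $\nu$ with $\mu_1\geq\nu_1\geq\mu_2\geq\dots\geq\nu_k\geq|\mu_{k+1}|$. Since $C_D$ increases strictly with each $\nu_r$, $Q$ is constant only if $\mu_1=\dots=|\mu_{k+1}|=n/2$. This is the fuzzy sphere in one of its two orientations, with $Q=n(n+2k)$, or the zero block if $n=0$. The sum of the squares of (\ref{even}) is therefore an exact potential of degree six.

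Suppose there were one of degree at most five. An invariant of odd degree needs an $\epsilon$ tensor, so it could only be a quintic term for $D=5$, which $V\geq0$ forbids. On matrices with $Q=\varrho$ and $\Phi(X_i)=\ell\varrho X_i$, for numbers $\varrho$ and $\ell$, we then have
\be
V/N=a_0+a_1\varrho+(a_2+b\ell)\varrho^2 .
\ee
The fuzzy spheres have $\ell_n=1-4k/(n(n+2k))$. For each $n$ there must be a double zero at some $\varrho_n>0$, so $a_1^2=4a_0(a_2+b\ell_n)$, and hence $a_0b=0$. If $a_0=0$, then $a_1=0$ and $a_2+b\ell_n=0$ for all $n$. Either way $b=0$. But then a single point ($N=1$, $\ell=1$) with $\varrho=\varrho_1$ is also a zero. Thus six is the lowest degree.

\head{Odd spheres: construction and a cubic relation}

From now on $D=2k\geq4$. Start with the fuzzy $S^{2k}$ on $W_n$, with $n$ odd, and call its coordinates $\hat X_1,\dots,\hat X_D$ and $H$. Define
\be
J_{ij}=\tfrac12[\hat X_i,\hat X_j],\qquad Z_i=\tfrac12\hat X_i+\tfrac14[H,\hat X_i].
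\ee
Then $\hat X_i=Z_i+Z_i^\dagger$. In terms of gamma matrices $Z_i=\sum_r\rho_r(P_+\Gamma_i)$, with $P_+$ the chirality projector, and
\be
[H,Z_i]=2Z_i,\qquad [Z_i,Z_j]=0,\qquad [Z_i^\dagger,Z_j]=J_{ij}-\delta_{ij}H .
\label{zz}
\ee
Under $so(D)$, $W_n$ splits into the representations $(\frac n2,\dots,\frac n2,m)$ with $|m|\leq\frac n2$, on which $H=2m$. Let $\R^\pm_n$ be the two with $H=\pm1$. The fuzzy $S^{2k-1}$ \cite{gr,ram1,ram2} is given by the projections $X_i$ of the $\hat X_i$ to $\R_n^+\oplus\R_n^-$. Thus $X_i$ acts as $Z_i$ on $\R_n^-$ and as $Z_i^\dagger$ on $\R_n^+$. We write $N_n$ for the size of these matrices. They satisfy
\be
[J_{ij},X_l]=2\delta_{jl}X_i-2\delta_{il}X_j ,
\label{cov}
\ee
and their radius is \cite{ram2}
\be
Q=Q_n\equiv\tfrac12(n+1)(n+D-1).
\label{radius}
\ee

Consider the combination
\be
L_{ij}=X_iX_j-J_{ij}-\delta_{ij}.
\ee
By (\ref{zz}) it equals $Z_jZ_i^\dagger$ on $\R_n^-$ and $Z_j^\dagger Z_i$ on $\R_n^+$. So $L_{ij}X_l$ equals $Z_jZ_i^\dagger Z_l^\dagger$ on $\R_n^+$ and $Z_j^\dagger Z_iZ_l$ on $\R_n^-$. Both are symmetric in $i$ and $l$, so
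\be
L_{ij}X_l=L_{lj}X_i .
\label{cubic}
\ee
This is the exact form of the large $n$ relation $X_iX_jX_l\simeq X_lX_jX_i$ of \cite{pr}. Note that $n$ does not appear in it.

Two consequences hold for any matrices obeying (\ref{cov}) and (\ref{cubic}). Commuting $C\equiv C_D$ with $X_i$ by means of (\ref{cov}), and contracting $j$ with $l$ in (\ref{cubic}), we get respectively
\be
[C,X_i]=J_{ij}X_j-(D-1)X_i,\qquad [Q,X_i]=-J_{ij}X_j+(D-1)X_i .
\label{cq}
\ee
So if $Q$ commutes with the $X_i$, then so does $C$, and
\be
J_{ij}X_j=(D-1)X_i,\qquad L_{ji}X_j=\Phi(X_i)+(D-2)X_i .
\label{contr}
\ee
On the fuzzy sphere $L_{ji}X_j$ contains the factor $Z_jZ_j$ or its adjoint. This is an $so(D)$ scalar connecting inequivalent representations, so it vanishes. We recover the identity $\Phi(X_i)=-(D-2)X_i$ of \cite{pr}.

\head{Odd spheres: the algebra of the coordinates}

We now eliminate $J_{ij}$ from (\ref{cubic}). Define
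\be
G_{ab}=\{X_a,X_b\}-2\delta_{ab},\qquad T_{bcd}=G_{bd}X_c-G_{cd}X_b,
\ee
and $A_{bc}=2J_{bc}-[X_b,X_c]$, so that $2L_{bc}=G_{bc}-A_{bc}$. Then (\ref{cubic}) is equivalent to
\be
A_{bc}X_d=T_{bcd}.
\label{at}
\ee
Indeed, (\ref{cubic}) gives $T_{bcd}=L_{db}X_c-L_{dc}X_b=(L_{cb}-L_{bc})X_d$. Conversely, (\ref{at}) gives $2L_{bc}X_d=G_{bc}X_d+G_{cd}X_b-G_{bd}X_c$, which is symmetric in $b$ and $d$.

Since $A_{bc}$ is anti-Hermitian, $X_aA_{bc}X_d$ equals both $X_aT_{bcd}$ and $-T_{bca}^\dagger X_d$. The difference is the quartic polynomial
\be
E_{abcd}=X_aG_{bd}X_c-X_aG_{cd}X_b+X_cG_{ab}X_d-X_bG_{ac}X_d .
\label{E}
\ee
All the fuzzy $S^{2k-1}$ therefore solve
\be
[Q,X_i]=0,\qquad X_jX_iX_j+(D-2)X_i=0,\qquad E_{abcd}=0 .
\label{alg}
\ee
We will prove the converse: {\em any Hermitian solution of (\ref{alg}) is unitarily equivalent to a direct sum of fuzzy spheres $S^{2k-1}$ and zero blocks.} No rotational symmetry of the solution is assumed, so we first have to construct it.

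Take a solution with $Q$ invertible and {\em define} $A_{bc}=Q^{-1}T_{bcd}X_d$. Using $E=0$ twice,
\be
X_aA_{bc}=-T_{bca}^\dagger,\qquad
QA_{bc}X_d=-X_aT_{bca}^\dagger X_d=QT_{bcd}.
\ee
So (\ref{at}) holds. Comparing it with the adjoint of the first equation gives $(A_{bc}+A_{bc}^\dagger)X_d=0$. A right factor $X_d$ with a free index can always be cancelled, by multiplying with $X_dQ^{-1}$, so $A_{bc}$ is anti-Hermitian. Moreover,
\begin{align}
[A_{bc},X_d]&=T_{bcd}+T_{bcd}^\dagger=\{G_{bd},X_c\}-\{G_{cd},X_b\}\nonumber\\
&=-[[X_b,X_c],X_d]+4\delta_{cd}X_b-4\delta_{bd}X_c ,
\end{align}
where the last step holds for any matrices. Hence $J_{bc}=\frac12(A_{bc}+[X_b,X_c])$ obeys (\ref{cov}), as well as (\ref{cubic}). Being built covariantly from the $X_i$, it is itself rotated as a tensor. So the $J_{bc}$ form a unitary representation of $so(D)$. Explicitly,
\be
2QJ_{ij}=\Phi([X_i,X_j])+(Q-D+4)[X_i,X_j].
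\label{J}
\ee
On the fuzzy sphere this is the antisymmetric part of eq.~(2.12) of \cite{pr}. It replaces the expressions in terms of $X_i$ and $Y_i$ used in \cite{nas}.

We need one more identity. By (\ref{contr}) and (\ref{alg}), $L_{bc}X_b=0$. Apply (\ref{cubic}), move $J_{ab}$ to the right, and use (\ref{cubic}) again together with $L_{bb}=Q-D$:
\begin{align}
J_{ab}L_{bc}X_d&=J_{ab}L_{dc}X_b\nonumber\\
&=(D-1)L_{dc}X_a+2L_{ac}X_d-2\delta_{ad}L_{bc}X_b+2L_{da}X_c-2\delta_{ac}L_{db}X_b\nonumber\\
&=\big[(D+1)L_{ac}+2L_{ca}-2(Q-D)\delta_{ac}\big]X_d .
\end{align}
On the other hand $J_{ab}L_{bc}=(D-1)X_aX_c-J_{ab}J_{bc}-J_{ac}$. Cancelling $X_d$ gives
\be
J_{ab}J_{bc}=(D-2)J_{ac}-2\{X_a,X_c\}+(2Q-D+3)\delta_{ac},
\label{JJ}
\ee
whose trace over $a,c$ is
\be
8C=2(D-2)Q-D(D-3).
\label{CQ}
\ee

\head{Solutions of the algebra}

A set of Hermitian matrices is a direct sum of irreducible ones, so consider an irreducible solution of (\ref{alg}). Then $Q$ is a number. If $Q=0$ we have a zero block. Let $Q>0$. The previous section applies, and by (\ref{cq}) $C$ is a number too.

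A vector operator connects the representation $\lambda$ of $so(2k)$ only to the representations $\lambda\pm e_r$, in each case uniquely up to a factor. By (\ref{cas}) the Casimir then changes by $1\pm(2\lambda_r+D-2r)$. This vanishes only for $r=k$ and $\lambda_k=\mp\frac12$. As $Q>0$, no component is annihilated by all the $X_i$. By irreducibility only two representations occur, namely $U_\pm$ with highest weights $(\lambda_1,\dots,\lambda_{k-1},\pm\frac12)$, and
\be
X_i=z_i\otimes B+z_i^\dagger\otimes B^\dagger .
\label{zB}
\ee
Here $z_i:U_-\to U_+$ is the vector operator and $B$ acts between the multiplicity spaces. Since $\dim U_+=\dim U_-$, we can normalize $z_iz_i^\dagger=1$ and $z_i^\dagger z_i=1$ simultaneously. Then $BB^\dagger=Q$ and $B^\dagger B=Q$, so we can choose bases in which $B=\sqrt Q$. Irreducibility makes the multiplicities equal to one. The solution is thus fixed by $\lambda$ and $Q$, which we now determine.

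Put $n=2\lambda_1$, a positive odd integer, and let $v_\pm$ be the highest weight vectors of $U_\pm$. Let $u=(1,i,0,\dots,0)/\sqrt2$ and denote contractions by $X_u=u_iX_i$, and so on. The operator $J_{u\bar u}$ measures twice the first component of the weight, so its largest eigenvalue is $n$. It is raised by $X_u$ and by $J_{ud}$ with $d\geq3$. Hence
\be
J_{u\bar u}v_\pm=nv_\pm,\qquad X_uv_\pm=0,\qquad J_{ud}v_\pm=0\quad(d\geq3).
\ee
Now $U_+$ is spanned by the $X_iU_-$, and $U_-$ is generated from $v_-$ by lowering operators. Commuting these past $X_i$ shows that $U_+$ is generated by lowering operators from the vectors $X_iv_-$. Its highest vector must then be of the form $v_+=X_wv_-$ for some complex vector $w$. By (\ref{cubic}),
\be
L_{u\bar u}v_+=L_{w\bar u}X_uv_-=0,\qquad\text{that is,}\qquad X_uX_{\bar u}v_+=(n+1)v_+ .
\ee
Contract (\ref{JJ}) with $\bar u_au_c$ and apply it to $v_+$. On the left only $J_{\bar uu}J_{\bar uu}$ contributes, so
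\be
n^2=-(D-2)n-2(n+1)+2Q-D+3 .
\ee
This says $Q=Q_n$. Then (\ref{CQ}) gives $8C=(D-2)n(n+D)+2$, which is the value of (\ref{cas}) at $(\frac n2,\dots,\frac n2,\frac12)$. But $\frac12\leq\lambda_r\leq\frac n2$ for $r<k$, and $C$ increases strictly with each of these $\lambda_r$. So all of them equal $\frac n2$. The solution has the same $\lambda$ and $Q$ as the fuzzy sphere with label $n$, and is therefore equivalent to it. This completes the proof.

\head{Actions}

We can now write the action $\int dt\,\big(\frac12\Tr(D_tX_i)^2-V_8\big)$, with
\be
V_8=\big\|[Q,X_i]\big\|^2+\big\|X_jX_iX_j+(D-2)X_i\big\|^2+\big\|E_{abcd}\big\|^2 .
\label{V8}
\ee
Any positive coefficients for the three terms would do as well. By the previous section, {\em $V_8$ is an exact potential for $S^{2k-1}$.} As for $S^2$, the vacua are labelled by partitions of $N$. The allowed parts are now 1, for the zero block, and the $N_n$. These are $4,12,24,\dots$ for $S^3$ and $8,72,320,\dots$ for $S^5$.

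Furthermore, {\em at every vacuum the Hessian of $V_8$ is positive definite on fluctuations modulo gauge transformations.} Since $V_8$ is a sum of squares, a null vector of the Hessian is a solution $\delta X_i$ of the linearization of (\ref{alg}). We must show that it is pure gauge.

Split the vacuum into the eigenspaces of $Q$. Each consists of zero blocks or of copies of a single sphere. A gauge transformation shifts $\delta Q$ by $[\Lambda,Q]$, so we can make $\delta Q$ block diagonal. In the equation $[Q,\delta X_i]+[\delta Q,X_i]=0$ the first term is then off-diagonal and the second is block diagonal, so both vanish. Thus $\delta X_i$ is block diagonal. On the block $Q=0$ the second relation in (\ref{alg}) gives $(D-2)\delta X_i=0$.

On a block with $Q>0$, note that the derivation of (\ref{cov}), of the $so(D)$ commutators and of (\ref{CQ}) from (\ref{alg}) used only matrix algebra and the invertibility of $Q$. It therefore holds to first order in $\delta X_i$. By Whitehead's lemma a gauge transformation sets $\delta J_{ij}=0$. Then $\delta C=0$, and so $\delta Q=0$ by (\ref{CQ}). By (\ref{cov}), $\delta X_i$ is now a vector operator, of the form (\ref{zB}) with some $\delta B$ in place of $B$. As $B=\sqrt Q$, the condition $\delta Q=0$ reads $\delta B+\delta B^\dagger=0$. This is a unitary rotation of the multiplicity space of $U_+$, which is again a gauge transformation.

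\head{Actions of lower degree}

We now show that {\em no exact potential for $S^{2k-1}$ has degree less than eight}, whatever radii it assigns to the spheres. Suppose $V$ is one. The invariants of $SO(2k)$ are made of $\delta$'s and at most one $\epsilon$, so they have even degree, and $\deg V\leq6$.

We test $V$ on configurations for which
\be
Q=\varrho>0,\qquad \Phi(X_i)=\ell\varrho X_i ,
\ee
with numbers $\varrho,\ell$, and for which the reflection $X_D\to-X_D$ is a gauge transformation. The last condition removes the terms with an $\epsilon$. In a trace of six matrices, a contracted pair of neighbours gives a factor $\varrho$, and a pair separated by one matrix gives $\ell\varrho$. A trace of four matrices is $N\varrho^2$ or $N\ell\varrho^2$. The only trace not reduced in this way is
\be
\Tr X_iX_jX_lX_iX_jX_l\equiv Nt\varrho^3 .
\ee
The numbers $\ell$ and $t$ are unchanged by rescaling.

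The fuzzy spheres are test configurations. Their reflection solves (\ref{alg}) with the same $Q$ and size, so it is equivalent to them. They have $\ell=\ell_n=-(D-2)/Q_n$, which increases from $\ell_1\leq-\frac12$ towards $0$. To find $t$, multiply (\ref{cubic}) on the right by $X_l$, which gives
\be
\Phi(X_jX_i)=QL_{ij}-(D-2)X_iX_j-2X_jX_i+2Q\delta_{ij},
\ee
and then by $X_jX_i$. The result is $Q^3-2(D-2)Q^2+2(D-2)Q$, in agreement with \cite{pr}. So $t=t_D(\ell_n)$, where
\be
t_D(\ell)=1+2\ell+\frac{2\ell^2}{D-2}.
\ee
On all test configurations we may therefore write
\begin{align}
V/N&=v(\varrho,\ell)+\gamma\,\big(t-t_D(\ell)\big)\varrho^3,\label{test}\\
v(\varrho,\ell)&=a_0+a_1\varrho+a_2(\ell)\varrho^2+a_3(\ell)\varrho^3,\nonumber
\end{align}
where $a_0,a_1,\gamma$ are constants and $a_2,a_3$ are polynomials of degree at most 1 and 2.

We claim that $v(\cdot,\ell)$ has a positive zero for {\em every} $\ell$ in $[\ell_1,0)$. For each odd $n$, $v(\cdot,\ell_n)$ is non-negative and vanishes at some positive radius. With $x=1/\varrho$, the polynomial $a_0x^3+a_1x^2+a_2(\ell_n)x+a_3(\ell_n)$ thus has a multiple root $x_n>0$. There are three cases.
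\begin{itemize}
\item If $a_0=a_1=0$, then $a_2$ and $a_3$ vanish at all the $\ell_n$, and $v\equiv0$.
\item If $a_0=0\neq a_1$, then $a_2^2=4a_1a_3$ at all the $\ell_n$, hence identically. The root $-a_2(\ell)/2a_1$ is an affine function, positive at all the $\ell_n$, so it is positive on $[\ell_1,0)$.
\item If $a_0\neq0$, a constant shift of $x$ brings the cubic to the form $y^3+p(\ell)y+q(\ell)$ with $\deg p\leq1$. The discriminant vanishes identically, $4p^3+27q^2=0$. A square cannot have degree three, so $p$ and $q$ are constant, and $x_1$ is a root for all $\ell$.
\end{itemize}

It remains to exhibit two test configurations with $\ell$ in this interval, on opposite sides of the curve $t=t_D(\ell)$. The first is $X=(\sigma_1,\sigma_2,\sigma_3,0,\dots,0)$. It has $\varrho=3$ and $t\varrho^3=15$, so
\be
\ell=-\tfrac13,\qquad t=\tfrac59>\tfrac49\geq t_D(-\tfrac13).
\ee
The second uses the spin one matrices $S_a$:
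\be
X_a=S_a\otimes\sigma_1\quad(a=1,2,3),\qquad X_4=\sqrt{3/2}\;1\otimes\sigma_2 ,
\ee
with all other coordinates zero. For $D=4$ the reflection is conjugation by $1\otimes\sigma_1$. In the basis $(S_a)_{bc}=-i\epsilon_{abc}$ one has $S_aMS_a=\Tr M-M^T$. This gives $S_aS_a=2$, $S_aS_bS_a=S_b$ and $\Tr S_aS_bS_cS_aS_bS_c=0$. Hence $\varrho=\frac72$ and $\Phi(X_i)=-\frac12X_i$. Collecting the terms with $0,1,2,3$ pairs of $X_4$, we get $t\varrho^3=0+9+\frac{27}2+\frac{27}8$, so
\be
\ell=-\tfrac17,\qquad t=\tfrac{207}{343}<\tfrac57<t_D(-\tfrac17).
\ee

Rescale each configuration so that $v=0$. By (\ref{test}), $V\geq0$ requires $\gamma\geq0$ for the first and $\gamma\leq0$ for the second. So $\gamma=0$, and the rescaled Pauli matrices are a zero of $V$. They are nonzero and have $N=2$, while the smallest fuzzy $S^{2k-1}$ has $N=2^k\geq4$. This contradicts exactness.

\head{PP wave and the radius of the fuzzy 5-sphere}

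The 5-brane giant graviton with momentum $p^+=N/R$ in the pp wave of mass parameter $\mu$ has $r^4=8\pi^2\mu N/(3R)$, with $r=2\pi\sqrt Q$ in the conventions of \cite{bmn,nas}. In other words,
\be
Q^2=\kappa N,\qquad \kappa=\frac{\mu}{6\pi^2R}.
\label{giant}
\ee
In the Matrix model it is a quantum state built on the trivial vacuum \cite{msv}, and its radius has been obtained from localization \cite{aist}. It appears classically in two other settings. In \cite{lr} the sphere is a circle bundle over fuzzy $CP^2$, and the radius is correct at large $N$. The supersymmetric model of \cite{mon} keeps only the lowest harmonics and has no large $N$ limit. The suggestion of \cite{nas} was that an effective action should have the $SO(6)$ covariant fuzzy 5-sphere as a solution with the right radius.

The vacua of (\ref{V8}) have $r\sim N^{1/5}$ instead. However, the normalization can be separated from the rest of the algebra, with the following result: {\em there is an exact potential for $S^5$ in which every sphere of size $N_n$ has precisely the radius (\ref{giant}) with $N=N_n$.}

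For $D=6$ we have $Q_n=\frac12(n+1)(n+5)$ and $N_n=\frac1{96}(n+1)(n+3)^3(n+5)$ \cite{ram1}, so that
\be
288\,N_n^2=Q_n^2(Q_n+2)^3 .
\ee
A sphere rescaled by $s$ has $Q=\varrho=s^2Q_n$ and $\Phi(X_i)=-yX_i$ with $y=4s^2$. Substituting $Q_n=4\varrho/y$, the condition $\varrho^2=\kappa N_n$ becomes
\be
9\varrho^2y^5=4\kappa^2(2\varrho+y)^3 ,
\label{ry}
\ee
from which $n$ has dropped out.

The polynomial (\ref{E}) has a quartic part and a quadratic part. Let $E'_{abcd}$ be obtained by replacing the left factor $X_i$ of each quadratic term by $-\frac14\Phi(X_i)$. Whenever $\Phi(X_i)=-4s^2X_i$, we have $E'(X)=s^4E(X/s)$. The potential is
\be
V_{\rm M5}=\big\|[Q,X_i]\big\|^2+\big\|E'_{abcd}\big\|^2
+\big\|\big(9Q^2\Phi^5+4\kappa^2(2Q-\Phi)^3\big)(X_i)\big\|^2 ,
\label{VM5}
\ee
where $Q$ acts by left multiplication. By (\ref{ry}) it vanishes on the spheres of radius (\ref{giant}).

Conversely, take a nonzero irreducible zero of $V_{\rm M5}$, so that $Q=\varrho>0$ is a number. The map $\Phi$ is self-adjoint for the trace inner product. Its spectrum lies in $[-\varrho,\varrho]$, because $2(\varrho-\Phi)=[X_j,[X_j,\cdot\,]]$ and $2(\varrho+\Phi)=\{X_j,\{X_j,\cdot\,\}\}$ are non-negative. The polynomial $f(x)=9\varrho^2x^5+4\kappa^2(2\varrho-x)^3$ is positive on $[0,\varrho]$. It has just one negative root $x=-y$, since $y^5/(2\varrho+y)^3$ increases from $0$ to $\infty$. So $f(\Phi)(X_i)=0$ implies $\Phi(X_i)=-yX_i$. With $y=4s^2$, the matrices $X_i/s$ then solve (\ref{alg}) and form a fuzzy 5-sphere. Finally (\ref{ry}) gives it the radius (\ref{giant}).

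So six Hermitian matrices suffice, with neither a second vector nor the fermion bilinear proposed in \cite{nas}, to obtain concentric fuzzy 5-spheres that each have the supergravity radius for their own momentum. We stress that (\ref{VM5}) was designed to have this property. We have not derived it, or (\ref{V8}), as an effective potential of the pp wave Matrix model, and we make no claim about supersymmetric completions or quantum stability. Single spheres also exist only for the sizes $N_n$. What the lower bound does say about such a derivation is that a single trace, $N$-independent polynomial in the coordinates cannot single out the fuzzy 5-spheres if it stops at sixth order.

\end{document}
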